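\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{n+1}_+}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\aleq}{\lesssim}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Jacobian estimates\\ via heat extensions of level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Coifman--Lions--Meyer--Semmes estimate for a Jacobian tested against a BMO function, and of the Sickel--Youssfi estimate in fractional Sobolev spaces. Only the heat kernel, the chain rule, integration by parts and H\"older's inequality are needed. We use no Hardy spaces, maximal functions, square functions, Carleson measures or singular integrals, nor the John--Nirenberg inequality.

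The BMO function is extended by applying the heat flow to each of its level sets. The estimate then follows by integrating two pointwise differential inequalities. The same device also proves the Coifman--Rochberg--Weiss estimate for Riesz transforms.
\end{abstract}

\section{Introduction: the two Jacobian estimates}\label{s:intro}

The purpose of this note is to reduce the sharp estimates for Jacobians to calculus.

For $u:\R^n\to\R^n$ with $\nabla u\in L^n$, the size of $\det(\nabla u)$ only allows us to test it against bounded functions. Its divergence structure allows more, and this gain underlies much of the regularity theory for harmonic maps and surfaces of prescribed mean curvature. We state the result in the form given by Lenzmann and Schikorra \cite[Theorem 1.1]{LS}. Functions are real-valued, $(f)_B$ is the mean of $f$ over a ball $B$, and
\[
 [f]_{BMO}=\sup_B\frac1{|B|}\int_B|f-(f)_B|,\qquad
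 [f]_{W^{s,p}}^p=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,dx\,dy .
\]
Constants in $\aleq$ depend only on the dimension and the exponents.

\begin{theorem}[Jacobian estimates, \cite{CLMS,SY}]\label{th:main}
Let $\varphi\in C_c^\infty(\R^n)$ and $u=(u^1,\dots,u^n)\in C_c^\infty(\R^n,\R^n)$. For $n\ge2$,
\begin{equation}\label{eq:bmo}
 \Big|\int_{\R^n}\varphi\,\det(\nabla u)\Big|\aleq[\varphi]_{BMO}\,\|\nabla u\|_{L^n}^n .
\end{equation}
For $n\geq 1$, if $s_0,\dots,s_n\in(0,1)$ and $p_0,\dots,p_n\in(1,\infty)$ satisfy $\sum_i s_i=n$ and $\sum_i 1/p_i=1$, then
\begin{equation}\label{eq:inter}
 \Big|\int_{\R^n}\varphi\,\det(\nabla u)\Big|\aleq[\varphi]_{W^{s_0,p_0}}\prod_{i=1}^n[u^i]_{W^{s_i,p_i}} .
\end{equation}
\end{theorem}

Estimate \eqref{eq:bmo} was found by Coifman, Lions, Meyer and Semmes \cite{CLMS},\footnote{The condition $n\ge2$ is tacit in \cite{LS} and is necessary. For $n=1$, approximating $u=\one_{[a,b]}$ in \eqref{eq:bmo} would give $|\varphi(a)-\varphi(b)|\aleq[\varphi]_{BMO}$, which fails for truncated logarithms.} and \eqref{eq:inter} by Sickel and Youssfi \cite{SY}. In \cite{LS} both are reduced, by harmonic extension, to trace theorems quoted from harmonic analysis. We also extend to $\Rp=\R^n\times(0,\infty)$, but we choose the extensions so that nothing has to be quoted.

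Let $k_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$ and $L=\partial_t-\Delta$. Here $\nabla$ and $\Delta$ act in $x$, and $|\cdot|$ is the Euclidean norm, also for matrices and tensors. The chain and product rules read
\begin{equation}\label{eq:rules}
\begin{split}
 L\big(\beta(F)\big)&=\beta'(F)\,LF-\beta''(F)\,|\nabla F|^2,\\
 L(FG)&=F\,LG+G\,LF-2\,\nabla F\cdot\nabla G .
\end{split}
\end{equation}
Call a function on $\Rp$ \emph{tame} if it is smooth and bounded and each of its derivatives is bounded on every set $\{t\ge\varepsilon\}$, $\varepsilon>0$. An \emph{extension} of $\varphi$ is a tame function $\Phi$ with $\Phi(\cdot,t)\to\varphi$ pointwise as $t\to0$.

Let $\Phi$ be any extension of $\varphi$, and set
\[
 U=k_t*u,\qquad I(t)=\int_{\R^n}\Phi\,\det(\nabla U)\,dx .
\]
The map $U$ is Schwartz in $x$, locally uniformly in $t>0$. This justifies every differentiation under the integral and every integration by parts in this section. In $L^n$ we have $\nabla U\to\nabla u$ as $t\to0$, and $\nabla U=\nabla k_t*u\to0$ as $t\to\infty$. Therefore
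\begin{equation}\label{eq:ftc}
 \Big|\int_{\R^n}\varphi\,\det(\nabla u)\Big|\le\int_0^\infty|I'(t)|\,dt .
\end{equation}
The integral $\int f_0\,df_1\wedge\dots\wedge df_n$ changes sign when $f_0$ and $f_j$ are exchanged, because the exact form $df_1\wedge\dots\wedge d(f_0f_j)\wedge\dots\wedge df_n$ has integral zero. Hence
\begin{equation}\label{eq:der}
 I'(t)=\int_{\R^n}\partial_t\Phi\,\det(\nabla U)
 -\sum_{j=1}^n\int_{\R^n}\partial_tU^j\,\det(\nabla U^1,\dots,\nabla\Phi,\dots,\nabla U^n),
\end{equation}
with $\nabla\Phi$ in the $j$th place. This is the identity of Brezis and Nguyen \cite{BN}, written at fixed $t$. It is our only use of the structure of the determinant.

\begin{proof}[Proof of the intermediate estimate \eqref{eq:inter}]
Take $\Phi=k_t*\varphi$, and write $f_0=\varphi$, $f_i=u^i$. The kernels $t\,\partial_tk_t$ and $\sqrt t\,\nabla k_t$ have integral zero and are bounded in modulus by a multiple of $k_{2t}$. Thus
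\[
 t\,|\partial_t(k_t*f)|+\sqrt t\,|\nabla(k_t*f)|\aleq\delta_tf,\qquad
 \delta_tf(x):=\int_{\R^n}k_{2t}(x-y)\,|f(y)-f(x)|\,dy .
\]
Each term of \eqref{eq:der} contains one derivative in $t$ and $n$ in $x$. Since $\sum_is_i=n$, H\"older's inequality gives
\[
 \int_0^\infty|I'|\,dt\aleq\int_{\Rp}\prod_{i=0}^n\big(t^{-s_i/2}\delta_tf_i\big)\,\frac{dx\,dt}t
 \le\prod_{i=0}^n\Big(\int_{\Rp}\big(t^{-s_i/2}\delta_tf_i\big)^{p_i}\,\frac{dx\,dt}t\Big)^{1/p_i}.
\]
As $k_{2t}$ has mass one,
\[
 \int_{\Rp}\big(t^{-s/2}\delta_tf\big)^p\,\frac{dx\,dt}t
 \le\int_{\R^n}\int_{\R^n}|f(y)-f(x)|^p\int_0^\infty t^{-sp/2}k_{2t}(x-y)\,\frac{dt}t\,dx\,dy .
\]
By scaling, the inner integral is a finite constant times $|x-y|^{-n-sp}$. Together with \eqref{eq:ftc} this proves \eqref{eq:inter}.
\end{proof}

For \eqref{eq:bmo} we use a different extension of $\varphi$, given by an explicit formula in Section~\ref{s:ext}.

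\begin{proposition}\label{pr:ext}
Let $\varphi$ be bounded and continuous with $[\varphi]_{BMO}\le1$. There are an extension $\Phi$ of $\varphi$ and a tame function $V$ such that, pointwise in $\Rp$,
\begin{equation}\label{eq:ext}
 0\le V\aleq1,\qquad |\nabla\Phi|^2+|L\Phi|\aleq LV .
\end{equation}
\end{proposition}

\begin{proof}[Proof of the BMO estimate \eqref{eq:bmo}]
Normalize $[\varphi]_{BMO}=1$ and take $\Phi$ and $V$ from Proposition~\ref{pr:ext}. Put
\[
 W=|\nabla U|^n,\qquad E=|\nabla U|^{n-2}\,|\nabla^2U|^2 .
\]
Since $n\ge2$, the function $\xi\mapsto|\xi|^n$ is $C^2$ with Hessian at least $n|\xi|^{n-2}\,\mathrm{Id}$. As $L\nabla U=0$, the chain rule gives $|\nabla W|\le n\sqrt{WE}$ and
\begin{equation}\label{eq:first}
 LW\le-nE .
\end{equation}
In particular $2\,\nabla V\cdot\nabla W\le W|\nabla V|^2+n^2E$, so by \eqref{eq:rules}
\begin{equation}\label{eq:second}
\begin{split}
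 L(e^{-V}W)&=e^{-V}\big(-W\,LV-W|\nabla V|^2+2\,\nabla V\cdot\nabla W+LW\big)\\
 &\le-e^{-V}\,W\,LV+n^2E .
\end{split}
\end{equation}
We integrate these two inequalities. Both $H=W$ and $H=e^{-V}W$ satisfy $0\le H\le W$, so
\[
 -\int_\varepsilon^T\int_{\R^n}LH=\int_{\R^n}H(\cdot,\varepsilon)-\int_{\R^n}H(\cdot,T)
 \le\|k_\varepsilon*\nabla u\|_{L^n}^n\le\|\nabla u\|_{L^n}^n .
\]
Thus \eqref{eq:first} and \eqref{eq:second} yield, in turn,
\begin{equation}\label{eq:energy}
 \int_{\Rp}E\le\frac1n\,\|\nabla u\|_{L^n}^n,\qquad
 \int_{\Rp}e^{-V}\,W\,LV\le(n+1)\,\|\nabla u\|_{L^n}^n .
\end{equation}

Now insert $\partial_tU=\Delta U$ and $\partial_t\Phi=L\Phi+\Delta\Phi$ into \eqref{eq:der}, and use
\[
 \int_{\R^n}\Delta\Phi\,\det(\nabla U)=-\int_{\R^n}\nabla\Phi\cdot\nabla\det(\nabla U).
\]
Apart from $L\Phi\,\det(\nabla U)$, every integrand is then bounded by a constant times $|\nabla\Phi|\,|\nabla U|^{n-1}|\nabla^2U|=|\nabla\Phi|\sqrt{WE}$. By \eqref{eq:ext},
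\[
 |I'(t)|\aleq\int_{\R^n}\Big(\big(|L\Phi|+|\nabla\Phi|^2\big)W+E\Big)\aleq\int_{\R^n}\big(W\,LV+E\big).
\]
Since $V\aleq1$, the estimate \eqref{eq:bmo} follows from \eqref{eq:ftc} and \eqref{eq:energy}.
\end{proof}

\subsection*{Outline}
Section~\ref{s:ext} proves Proposition~\ref{pr:ext} and so completes the proof of Theorem~\ref{th:main}. Section~\ref{s:crw}, which is not needed for that theorem, applies the method to the Coifman--Rochberg--Weiss commutator.

\subsection*{On extensions and bounded potentials}
Extension arguments for Jacobians and div-curl products are due to Chanillo \cite{Ch}, Brezis and Nguyen \cite{BN}, and Lenzmann and Schikorra \cite{LS}; see also the survey \cite{Sch}. The closest to ours is \cite{LS}, where the harmonic analogue of the integrand $|\nabla\Phi|\,|\nabla U|^{n-1}|\nabla^2U|$ already appears.

Splitting such an integrand into two squares goes back to the proof of $\mathcal H^1$--BMO duality by Fefferman and Stein \cite{FS}. Inequality \eqref{eq:first} is a standard device of Littlewood--Paley theory \cite[Chapter IV]{St}. The weight $e^{-V}$ in \eqref{eq:second} is borrowed from Uchiyama's lemma in complex analysis. Petermichl, Treil and Wick \cite{PTW} use that lemma for embedding theorems, and Knese \cite{Kn} uses it to compare BMO norms on the circle without the John--Nirenberg inequality. Integrating a pointwise inequality along the heat flow is familiar from the Bellman function method \cite{PV}, which Slavin and Volberg \cite{SV} applied to $\mathcal H^1$--BMO duality. Nonlinear extensions of BMO functions occur in the work of Varopoulos \cite{Va}.

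What we add is the observation that these devices prove \eqref{eq:bmo} directly, and the extension of Section~\ref{s:ext}, for which we know no earlier source.

\subsection*{Comparison to earlier proofs}
The proofs of \eqref{eq:bmo} known to us are reductions to substantial theorems.
\begin{itemize}
\item The first proof in \cite{CLMS} places $\det(\nabla u)$ in $\mathcal H^1$ by the Sobolev--Poincar\'e inequality and the maximal theorem. That step is short. To reach \eqref{eq:bmo} it then needs the Fefferman--Stein theorem that BMO pairs with the Hardy space defined by a maximal function.
\item The second proof in \cite{CLMS} needs the commutator theorem of \cite{CRW} and the $L^p$ theory of singular integrals.
\item The proof in \cite{LS} needs the Carleson measure characterization of BMO, the duality between Carleson measures and conical square functions, and $L^p$ bounds for square functions, nontangential maximal functions and Riesz transforms.
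\end{itemize}
Here all of this is replaced by \eqref{eq:first}, \eqref{eq:second} and the half page of Section~\ref{s:ext}. No covering or stopping time argument occurs, even inside a quoted result.

For the easier estimate \eqref{eq:inter} we claim no new idea. The argument is that of \cite{BN,LS}, with the trace theorem replaced by the standard direct proof of its easy half; compare \cite{MR}.

\subsection*{Limits of the method}
We prove the inequality \eqref{eq:bmo}. Restating it as $\det(\nabla u)\in\mathcal H^1$ requires duality, as it does in \cite{LS}. We do not treat the commutators with fractional Laplacians and Riesz potentials that are also studied there.

\section{Extension via level sets}\label{s:ext}

\begin{proof}[Proof of Proposition~\ref{pr:ext}]
Let $m=\inf\varphi$ and $M=\sup\varphi$, and put
\[
 F_\lambda=k_t*\one_{\{\varphi>\lambda\}}\in[0,1],\qquad \beta(r)=3r^2-2r^3 .
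\]
Define
\begin{equation}\label{eq:def}
 \Phi=m+\int_m^M\beta(F_\lambda)\,d\lambda,\qquad V=\int_m^MF_\lambda(1-F_\lambda)\,d\lambda .
\end{equation}
The $F_\lambda$ are tame, uniformly in $\lambda$, so $\Phi$ and $V$ are tame. By continuity of $\varphi$, as $t\to0$ the value $F_\lambda(x,t)$ tends to $1$ if $\lambda<\varphi(x)$ and to $0$ if $\lambda>\varphi(x)$. Since $\beta(0)=0$ and $\beta(1)=1$, it follows that $\Phi(x,t)\to\varphi(x)$.

We have $LF_\lambda=0$, and on $[0,1]$ we have $\beta'(r)^2=36r^2(1-r)^2\le9r(1-r)$ and $|\beta''|\le6$. So \eqref{eq:rules} and the Cauchy--Schwarz inequality give
\[
 LV=2\int_m^M|\nabla F_\lambda|^2\,d\lambda,\qquad |L\Phi|\le3\,LV,\qquad
 |\nabla\Phi|^2\le\frac92\,V\,LV .
\]

It remains to show that $V\aleq1$. For every $c\in[m,M]$, Fubini's theorem gives
\[
 V\le\int_m^c(1-F_\lambda)\,d\lambda+\int_c^MF_\lambda\,d\lambda=k_t*|\varphi-c| .
\]
Fix $(x,t)$, let $B_j$ be the ball with center $x$ and radius $2^j\sqrt t$, and take $c=(\varphi)_{B_0}$. The means of $\varphi$ over $B_j$ and $B_{j+1}$ differ by at most $2^n$, so the mean of $|\varphi-c|$ over $B_j$ is at most $1+2^nj$. The decay of the kernel gives
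\begin{equation}\label{eq:kernel}
 k_t(x-\cdot)\aleq\sum_{j\ge0}2^{-j}\,\frac{\one_{B_j}}{|B_j|},
\end{equation}
and therefore $V(x,t)\aleq\sum_{j\geq 0}2^{-j}(1+2^nj)\aleq1$.
\end{proof}

\begin{remark}
The classical pair is $\Phi=k_t*\varphi$ and $V=k_t*\varphi^2-\Phi^2$, as in Garsia's norm. It satisfies $LV=2|\nabla\Phi|^2$, but the usual bound for this $V$ comes from the John--Nirenberg inequality. If $\varphi$ is sampled at independent Gaussian points around $x$, the classical pair consists of the mean and the variance. In \eqref{eq:def}, $\Phi$ is the expected median of three samples and $2V$ is the expected distance between two samples, known as Gini's mean difference. This is why first moments suffice.
\end{remark}

\begin{remark}
The proof of \eqref{eq:bmo} applies to all bounded continuous $\varphi$. By truncation and mollification, \eqref{eq:bmo} therefore holds for every $\varphi\in BMO$.
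\end{remark}

\section{The Coifman--Rochberg--Weiss estimate}\label{s:crw}

Let $\Rz_j$ be the Riesz transform, with symbol $-\sqrt{-1}\,\xi_j/|\xi|$. In this section we quote one fact: $\Rz_j$ is bounded on $L^p(\R^n)$ for $1<p<\infty$ \cite[Chapters II, III]{St}. As shown in \cite{CLMS}, the following theorem implies the general div-curl estimate.

\begin{theorem}[Coifman--Rochberg--Weiss \cite{CRW}]
For $1<p<\infty$, $1\le i\le n$ and $\varphi,f\in C_c^\infty(\R^n)$,
\[
 \|\Rz_i(\varphi f)-\varphi\,\Rz_if\|_{L^p}\aleq[\varphi]_{BMO}\,\|f\|_{L^p}.
\]
\end{theorem}

We use harmonic extensions, as in \cite{LS}, and a harmonic majorant, as in \cite{FS}. From now on
\[
 \partial_0=\partial_t,\qquad\nabla=(\partial_0,\dots,\partial_n),\qquad L=-(\partial_0^2+\dots+\partial_n^2),
\]
and $k_t(x)=c_n\,t\,(t^2+|x|^2)^{-(n+1)/2}$ is the Poisson kernel. It satisfies $t^\ell|\nabla^\ell k_t|\aleq k_t$ for $\ell\le2$. The rules \eqref{eq:rules} remain true, and \eqref{eq:kernel} holds with balls of radius $2^jt$. So Proposition~\ref{pr:ext} holds with the same proof. Moreover $t^\ell\nabla^\ell\Phi$ and $t^\ell\nabla^\ell V$ are bounded for $\ell\le2$.

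\begin{proof}
Let $g\in C_c^\infty(\R^n)$ and $q=p/(p-1)$, and put
\[
 a=(f,\Rz_1f,\dots,\Rz_nf),\qquad b=(g,\Rz_1g,\dots,\Rz_ng).
\]
By duality and the boundedness of the Riesz transforms, it suffices to show that
\begin{equation}\label{eq:goal}
 \Big|\int_{\R^n}\varphi\,(g\,\Rz_if+f\,\Rz_ig)\Big|\aleq1
 \qquad\text{if}\quad[\varphi]_{BMO}=\|a\|_{L^p}=\|b\|_{L^q}=1 .
\end{equation}
With $r=\min(p,q)>1$ set
\[
 A=k_t*a,\quad B=k_t*b,\quad Z=k_t*\big(|a|^p+|b|^q\big)^{1/r},\quad W=Z^r,\quad E=Z^{r-2}|\nabla Z|^2 .
\]
Then $Z>0$, and Jensen's inequality gives $|A|\le k_t*|a|\le W^{1/p}$ and $|B|\le k_t*|b|\le W^{1/q}$. Also $\int_{\R^n}W\,dx\le2$, and this integral tends to $0$ as $t\to\infty$ because $r>1$.

Suppose that $H$ is smooth and $t^\ell|\nabla^\ell H|/W$ is bounded for $\ell=0,1,2$. Then $h(t)=\int H\,dx$ satisfies $h''=-\int LH\,dx$, and $h$ and $th'$ vanish at infinity. Taylor's formula gives
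\begin{equation}\label{eq:green}
 \int_{\R^n}H(\cdot,\varepsilon)=-\lim_{N\to\infty}\int_\varepsilon^N(t-\varepsilon)\int_{\R^n}LH\,dx\,dt .
\end{equation}
By the kernel bounds, this applies to each function $H$ used below.

\emph{Energy estimates.} We have $LW=-r(r-1)E$ and $|\nabla W|=r\sqrt{WE}$. As in \eqref{eq:second},
\[
 L(e^{-V}W)\le-e^{-V}\,W\,LV+r^2E .
\]
Let $\theta=1-2/p$. Then $|A|^2\le W^{1-\theta}$, $|L(W^\theta)|\aleq W^{\theta-1}E$ and $|\nabla(W^\theta)|\aleq W^{\theta-1/2}\sqrt E$. Hence
\[
 L\big(W^\theta|A|^2\big)\le-2W^\theta|\nabla A|^2+CE+C\sqrt E\,W^{\theta/2}|\nabla A|
 \le-W^\theta|\nabla A|^2+C'E .
\]
The same holds with $(B,q)$ in place of $(A,p)$. The functions $W$, $e^{-V}W$, $W^{1-2/p}|A|^2$ and $W^{1-2/q}|B|^2$ lie between $0$ and $W$. Applying \eqref{eq:green} to them in this order and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:energy2}
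 \int_{\Rp}t\,\Big(E+W\,LV+W^{1-2/p}|\nabla A|^2+W^{1-2/q}|\nabla B|^2\Big)\aleq1 .
\end{equation}

\emph{Cancellation.} Taking Fourier transforms in $x$ shows that $A=(A_0,\dots,A_n)$ and $B=(B_0,\dots,B_n)$ are divergence-free and curl-free in $\Rp$. Therefore the field
\[
 T_j=A_iB_j+A_jB_i-\delta_{ij}\,A\cdot B,\qquad j=0,\dots,n,
\]
is divergence-free, and
\[
 LT_0=\sum_{j=1}^n\partial_j\big(\partial_0T_j-\partial_jT_0\big)
\]
is a divergence in $x$. Expand $L(\Phi T_0)$ by \eqref{eq:rules} and integrate the term $\Phi\,LT_0$ by parts. Since $|T|\aleq W$ and $|\nabla T|\aleq W^{1/q}|\nabla A|+W^{1/p}|\nabla B|$, we find from \eqref{eq:ext} that
\[
\begin{split}
 \Big|\int_{\R^n}L(\Phi T_0)\,dx\Big|&\aleq\int_{\R^n}\big(|L\Phi|\,|T|+|\nabla\Phi|\,|\nabla T|\big)\\
 &\aleq\int_{\R^n}\Big(W\,LV+W^{1-2/p}|\nabla A|^2+W^{1-2/q}|\nabla B|^2\Big).
\end{split}
\]
Finally, $T_0(\cdot,\varepsilon)\to g\,\Rz_if+f\,\Rz_ig$ in $L^1$ as $\varepsilon\to0$. So \eqref{eq:green} with $H=\Phi T_0$ and \eqref{eq:energy2} give \eqref{eq:goal}.
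\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H.~Brezis and H.-M.~Nguyen, \emph{The Jacobian determinant revisited}, Invent. Math. \textbf{185} (2011), 17--54.

\bibitem{Ch} S.~Chanillo, \emph{Sobolev inequalities involving divergence free maps}, Comm. Partial Differential Equations \textbf{16} (1991), 1969--1994.

\bibitem{CLMS} R.~Coifman, P.-L.~Lions, Y.~Meyer and S.~Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. (9) \textbf{72} (1993), 247--286.

\bibitem{CRW} R.~Coifman, R.~Rochberg and G.~Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) \textbf{103} (1976), 611--635.

\bibitem{FS} C.~Fefferman and E.~M.~Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Kn} G.~Knese, \emph{Uchiyama's lemma and the John--Nirenberg inequality}, Bull. Lond. Math. Soc. \textbf{45} (2013), 683--692; arXiv:1201.5354.

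\bibitem{LS} E.~Lenzmann and A.~Schikorra, \emph{Sharp commutator estimates via harmonic extensions}, Nonlinear Anal. \textbf{193} (2020), 111375; arXiv:1609.08547.

\bibitem{MR} P.~Mironescu and E.~Russ, \emph{Traces of weighted Sobolev spaces. Old and new}, Nonlinear Anal. \textbf{119} (2015), 354--381.

\bibitem{PTW} S.~Petermichl, S.~Treil and B.~D.~Wick, \emph{Carleson potentials and the reproducing kernel thesis for embedding theorems}, Illinois J. Math. \textbf{51} (2007), 1249--1263.

\bibitem{PV} S.~Petermichl and A.~Volberg, \emph{Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular}, Duke Math. J. \textbf{112} (2002), 281--305.

\bibitem{Sch} A.~Schikorra, \emph{Three examples of sharp commutator estimates via harmonic extensions}, arXiv:1902.08778.

\bibitem{SY} W.~Sickel and A.~Youssfi, \emph{The characterisation of the regularity of the Jacobian determinant in the framework of potential spaces}, J. London Math. Soc. (2) \textbf{59} (1999), 287--310.

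\bibitem{SV} L.~Slavin and A.~Volberg, \emph{Bellman function and the $H^1$--BMO duality}, arXiv:0809.0322.

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Va} N.~Th.~Varopoulos, \emph{BMO functions and the $\overline\partial$-equation}, Pacific J. Math. \textbf{71} (1977), 221--273.

\end{thebibliography}

\end{document}
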